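\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\hgt}{ht}

\title{Locality and One-Way Ties:\\ When Local Algorithms Can Predict an SIR Epidemic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On an expander, the probability and the size of a major SIR epidemic can be estimated from a bounded number of local samples, provided that everyone stays infectious for the same length of time. We determine what remains of this for random infectious periods, which include the standard Markovian model. For every non-constant period distribution and every $\alpha>0$, there are bounded-degree expanders on which no algorithm with $o(n^{1-\alpha})$ queries can decide whether a major outbreak has non-vanishing probability. On locally tree-like weak expanders, in contrast, the natural local algorithm is correct for every period distribution and every non-critical infection rate. For an arbitrary limit of weak expanders, and all but countably many rates, we find the smallest and the largest outbreak compatible with that limit. This characterizes the limits that determine the outbreak.

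The negative result holds because random periods allow an undirected network to transmit in essentially one direction. The positive results come from a large deviation estimate which excludes clusters of intermediate size, and from a halving argument which reduces linearly many seeds to a bounded number.
\end{abstract}

\section{Introduction}

When an infection enters a large population through one person, two numbers are wanted: the probability of a major outbreak, and the fraction of the population that such an outbreak reaches. Both depend on the whole contact network, which is rarely available. What one can do is pick a few people at random and trace their contacts for a few steps. A procedure that uses only such data is called a local algorithm.

We consider the SIR model on a graph $G$. Each vertex $v$ has an infectious period $\tau_v$, drawn independently from a law $\nu$ on $(0,\infty)$. Once infected, $v$ contacts each neighbor at rate $\lambda$ for time $\tau_v$, and is then removed. Exponential $\nu$ gives the Markovian model. The final outcome has a static description. Take independent mean-one exponential variables $\omega_{vu}$, one for each ordered pair of neighbors, and call the arrow $v\to u$ \emph{open} if $\omega_{vu}\le\lambda\tau_v$. Given the periods, the arrows out of $v$ are open independently with probability $q_v=1-e^{-\lambda\tau_v}$. We put $p(\lambda)=\E q_v\in(0,1)$.

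The \emph{out-cluster} $C^+(v)$ is the set of vertices that can be reached from $v$ along open arrows. It is the outbreak caused by $v$. The \emph{in-cluster} $C^-(v)$ is the set of vertices from which $v$ can be reached. For a graph on $n$ vertices and a uniformly random seed $o$, the relative outbreak size is
\[
X(G)=|C^+(o)|/n .
\]
On the classical random graphs, a major outbreak occurs when the seed has a large out-cluster, and it then reaches the vertices with large in-clusters \cite{BST,KR,Miller}. This suggests the following algorithm.

\medskip
\begin{algorithm}[H]
\caption{Local estimation of the probability and size of an outbreak}\label{alg}
\DontPrintSemicolon
\KwIn{graph $G$, model $(\lambda,\nu)$, locality parameter $K$, number of samples $T$}
\For{$t=1,\dots,T$}{
Choose a vertex $v$ uniformly at random\;
Explore $C^+(v)$ and $C^-(v)$ with fresh randomness, stopping each at $K$ vertices\;
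Record, for each sign, whether the exploration reached $K$ vertices\;
}
\Return{the two success frequencies $\hat\zeta^+$ (probability) and $\hat\zeta^-$ (size)}
\end{algorithm}
\medskip

If $\nu$ is a point mass, then the arrows are independent and $C^+(v)$ has the law of a bond percolation cluster. In this case Alimohammadi, Borgs and Saberi \cite{ABS22,ABS23} showed that no random graph model is needed: local convergence and expansion make the algorithm correct, however many short cycles the network has. Borgs and Zhao \cite{BZ} weakened the expansion hypothesis, treated the $2$-core as well, and asked which other quantities can be estimated locally under their hypothesis. Infectious periods are not constant in practice, and without that assumption the reduction to bond percolation is lost. So one is led to ask:
\begin{center}
\emph{Does expansion make an epidemic with random infectious periods locally predictable?}
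\end{center}

We show that {\bf in general it does not}, for any non-constant $\nu$. We also show that {\bf it does on locally tree-like graphs}, and we {\bf identify the obstruction} for all other limits. We work with the hypotheses of \cite{BZ}. Let $\cG^*$ be the space of connected, locally finite rooted graphs, up to isomorphism.

\begin{definition}
A sequence of possibly random graphs $G_n$ on $n$ vertices is \emph{admissible with limit $\mu$}, where $\mu$ is a deterministic law on $\cG^*$, if the following hold.
\begin{enumerate}[itemsep=0pt,topsep=3pt]
\item (Local convergence.) For each $r$, the empirical distribution of the $r$-neighborhoods in $G_n$ converges in probability to the law of the $r$-neighborhood of the root under $\mu$.
\item (Weak expansion.) For each $\eps>0$ there is $\delta>0$ such that, with high probability, every set $A$ with $\eps n\le|A|\le(1-\eps)n$ sends more than $\delta n$ edges to its complement.
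\item With high probability, the average degree is at most some constant $\bar d$.
\end{enumerate}
\end{definition}

\subsection{Main results}

The first result rules out Algorithm~\ref{alg}, and every other algorithm that reads only a polynomially small part of the graph.

\begin{theorem}[No local algorithm in general]\label{thm:no}
Suppose that $\nu$ is not a point mass, and fix $\lambda_0>0$ and $\alpha\in(0,1)$. There are $c>0$, an open interval $J\ni\lambda_0$ and, for infinitely many $n$, graphs $G_n,G_{n,1},\dots,G_{n,\ell}$ on the same $n$ vertices, with $\ell\ge n^{1-\alpha}$, such that:
\begin{enumerate}[label=(\alph*),itemsep=0pt,topsep=3pt]
\item Each graph has maximum degree at most $1/c$, and in each graph every set $A$ with $|A|\le n/2$ sends at least $c|A|$ edges to its complement.
\item $G_{n,i}$ is obtained from $G_n$ by deleting $O(\log n)$ edges, and no vertex loses an edge for two different values of $i$.
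\item For every $\lambda\in J$ we have $\Pp(X(G_n)\ge c)\ge c$, whereas $\max_i\E X(G_{n,i})\to0$.
\end{enumerate}
In particular, no randomized algorithm that reads $o(n^{1-\alpha})$ adjacency lists can distinguish $G_n$ from $G_{n,i}$, with $i$ uniformly random, with non-vanishing advantage.
\end{theorem}

Along a subsequence, $G_n$ and $G_{n,1}$ have the same local limit. Hence even the epidemic threshold is not a function of the limit. Together with \cite{ABS22,BZ}, the theorem says that non-critical outbreaks are locally predictable on all bounded-degree expanders \emph{if and only if the infectious period is constant}.

For the positive results, let $(G,o)$ have law $\mu$ and define the local predictions
\[
\zeta^\pm(\lambda)=\Pp\big(|C^\pm(o)|=\infty\big).
\]
Let $\zeta(p)$ be the probability that $o$ lies in an infinite cluster of bond percolation with parameter $p$, and let $p_c=\inf\{p:\zeta(p)>0\}$. We write $a\cdot\Ber(b)$ for a variable that equals $a$ with probability $b$ and is zero otherwise.

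\begin{theorem}[Local algorithm on tree-like graphs]\label{thm:tree}
Let $G_n$ be admissible with a limit supported on trees. Let $\nu$ be arbitrary, and suppose that $p(\lambda)\ne p_c$. Then
\[
X(G_n)\ \longrightarrow\ \zeta^-(\lambda)\cdot\Ber(\zeta^+(\lambda))\qquad\text{in distribution},
\]
where $\zeta^-(\lambda)=\zeta(p(\lambda))$ and $p(\lambda)\zeta^-(\lambda)\le\zeta^+(\lambda)\le\zeta^-(\lambda)$. For every $\eps>0$ there are $K$ and $T=O(\eps^{-2}\log(1/\eps))$ such that, for large $n$, both outputs of Algorithm~\ref{alg} satisfy $|\hat\zeta^\pm-\zeta^\pm(\lambda)|\le\eps$ with probability at least $1-\eps$.
\end{theorem}

This applies to all regular expanders of fixed degree and diverging girth. It also applies to preferential attachment graphs with at least two edges per new vertex, which are admissible with a tree limit \cite{ABS22,BBCS}. To our knowledge, both cases are new even for exponential periods.

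Theorem~\ref{thm:tree} follows from a statement about arbitrary limits. We identify a measurable set $B\subseteq\cG^*$ with the class of vertices $v$ such that $(G,v)\in B$. Let $C_B^\pm(o)$ be the cluster of $o$ in the subgraph induced by this class; it is empty if $o\notin B$. Define the \emph{robust} predictions
\begin{equation}\label{eq:robust}
\zeta_*^\pm(\lambda)=\lim_{h\downarrow0}\ \inf_{\mu(B)\ge1-h}\Pp\big(|C_B^\pm(o)|=\infty\big).
\end{equation}
They discount infinite clusters that can be made finite by removing an arbitrarily rare class of vertices. They depend on the graphs only through $\mu$, they are non-decreasing in $\lambda$, and $\zeta_*^\pm\le\zeta^\pm$. We write $\zeta_*^\pm(\lambda-)$ for their left limits.

\begin{theorem}[Range of the outbreak]\label{thm:range}
Let $G_n$ be admissible with limit $\mu$, and let $\nu$, $\lambda>0$ and $\eps>0$ be arbitrary.
\begin{enumerate}[label=(\alph*),itemsep=0pt,topsep=3pt]
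\item $\limsup_n\Pp(X(G_n)\ge\eps)\le\zeta^+(\lambda)$, and $\Pp(X(G_n)\ge\zeta^-(\lambda)+\eps)\to0$.
\item $\liminf_n\Pp\big(X(G_n)\ge\zeta^-_*(\lambda-)-\eps\big)\ge\zeta_*^+(\lambda-)$.
\item For some admissible sequence with limit $\mu$, the outbreak size converges in distribution to $\zeta^-(\lambda)\cdot\Ber(\zeta^+(\lambda))$. If both $\zeta_*^\pm$ are left-continuous at $\lambda$, then for another it converges to $\zeta_*^-(\lambda)\cdot\Ber(\zeta_*^+(\lambda))$.
\end{enumerate}
Consequently, for all but countably many $\lambda$, the outbreak size has the same limit law along all admissible sequences with limit $\mu$ if and only if $\zeta^+_*(\lambda)\zeta^-_*(\lambda)=\zeta^+(\lambda)\zeta^-(\lambda)$.
\end{theorem}

For example, if $\mu$ is supported on finitely many rooted graphs, then $\zeta^\pm_*=\zeta^\pm$ by \eqref{eq:robust}. Algorithm~\ref{alg} is then correct for all but countably many $\lambda$, whatever cycles the limit has.

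\medskip\noindent{\bf Proof ideas.}
For Theorem~\ref{thm:no} we exhibit a graph on six vertices that transmits better in one direction than in the other, and amplify it into a nearly perfect diode. Diodes then funnel the infection from a linear set into a thin channel, and spread it out again at the far end. Local samples see both funnels, but they cannot see whether the channel is intact.

For Theorem~\ref{thm:range}(b), the usual union bound over large components is not available, because directed clusters do not partition the graph. We prove instead that the cluster of any fixed set is exponentially unlikely to have intermediate size. Halving a random set then costs only a square root in the failure probability. We can therefore halve about $\log_2n$ times while sprinkling only once.

\medskip\noindent{\bf Open directions.}
Theorem~\ref{thm:tree} omits the critical rate, and we give no bound on $K$. The expanders in Theorem~\ref{thm:no} have large degree and small expansion, and we do not know what happens under strong spectral expansion. It would also be useful to check the criterion of Theorem~\ref{thm:range} for further clustered limits, such as trees of cliques.

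\subsection{Related works}

Kuulasmaa \cite{Kuu} represented epidemics with random periods as dependent directed percolation, and compared them with bond and site percolation. That the probability and the size of an outbreak are then different numbers was emphasized in \cite{KR,Miller}. Limit theorems are known for specific random graphs; see for instance \cite{BST,JLW}. When a positive fraction of the vertices is infected initially, the epidemic is local without any expansion \cite{ABHS}. The difficulty considered here is the passage from a single seed to a linear outbreak.

The study of percolation on expanders goes back to Alon, Benjamini and Stacey \cite{ABSt}. Locality of the threshold was addressed in \cite{BNP}, and the size of the giant at large girth in \cite{KLS}. The results closest to ours are \cite{ABS22,ABS23,BZ}, which allow arbitrary limits but concern independent edges or arrows. A different line of work gives ``almost local'' criteria for giants and cores \cite{DPS,vdH,HP}. Those criteria concern the finite random graph itself, whereas \eqref{eq:robust} refers only to the limit.

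We use several classical ideas. The series--parallel amplification of a diode is in the spirit of Moore and Shannon \cite{MS}. Separating clusters with few and with many contacts, and sprinkling the latter, is familiar from Grimmett and Marstrand \cite{GM}. The halving step is a version of the square-root trick.

\section{Preliminaries}

We may assume that the given graphs $G_n$ are deterministic, since every subsequence has a further subsequence along which the hypotheses hold almost surely. We write $N_r(A)$ for the set of vertices within distance $r$ of $A$.

\medskip\noindent{\bf Weak expansion and distances.}
In a locally convergent sequence, $|A_n|=o(n)$ implies $|N_r(A_n)|=o(n)$ for each $r$. Indeed, given $\eta>0$, there is $M$ such that all but $\eta n$ vertices $v$ satisfy $|N_{2r}(v)|\le M$. Each vertex of $A_n$ is within distance $r$ of at most $M$ such vertices.

\begin{lemma}\label{lem:dist}
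A locally convergent sequence of bounded average degree is admissible if and only if, for each $\eta>0$, there is $L$ such that for large $n$ any two sets of at least $\eta n$ vertices are within distance $L$. Moreover, admissibility and the limit are preserved if edges are added or deleted inside a set of $o(n)$ vertices and the average degree stays bounded.
\end{lemma}

\begin{proof}
Assume weak expansion, and let $A,A'$ be sets of size at least $\eta n$ at distance greater than $L$. The edge boundaries of $N_0(A),\dots,N_L(A)$ are disjoint, and each has more than $\delta n$ edges. Hence $L\le\bar d/\delta$. Conversely, suppose that along a subsequence $A$ and $A^c$ have linear size and are joined by $o(n)$ edges, with endpoint set $Z$. For every $L$, the set $A\setminus N_L(Z)$ has size $|A|-o(n)$ and is at distance greater than $L$ from $A^c$.

If edges are changed inside a set $Z$ of size $o(n)$, then the $r$-neighborhoods of the vertices outside $N_r(Z)$ are unchanged. This preserves both the limit and the distance property.
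\end{proof}

\noindent{\bf Mass transport.}
Every local limit of finite graphs, with or without vertex marks, is unimodular \cite{AL}. That is,
\[
\E\sum_vF(G,o,v)=\E\sum_vF(G,v,o)
\]
for every non-negative, measurable, isomorphism-invariant $F$. In particular, for each $r$, the probability that $N_r(o)\subseteq B$ tends to one as $\mu(B)\to1$.

\medskip\noindent{\bf Sprinkling.}
Let $G^D$ be the subgraph induced by the vertices of degree at most $D$, and let $d_D$ be its graph distance. The \emph{$(\lambda,D,\sigma)$-digraph} consists of the open arrows of $G^D$ at rate $\lambda$, together with \emph{extra} arrows. Each arrow of $G^D$ is extra with probability $\sigma$, independently of everything else. The \emph{out-set} of a vertex is the set of open arrows leaving it. Different vertices have independent out-sets.

\begin{lemma}\label{lem:sprinkle}
For $0<\lambda<\lambda'$ and every $D$, there is $\sigma>0$ such that on every graph the $(\lambda,D,\sigma)$-digraph is stochastically dominated by the open arrows of $G^D$ at rate $\lambda'$.
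\end{lemma}

\begin{proof}
It suffices to consider one vertex, with at most $D$ outgoing arrows. Each non-trivial increasing event for these arrows has strictly larger probability at $\lambda'$ than at $\lambda$. The extra arrows change its probability by at most $D\sigma$. There are finitely many such events, so Strassen's theorem \cite{Str} applies for small $\sigma$.
\end{proof}

\noindent{\bf Bond percolation.}
The following result is used only in Section~\ref{sec:tree}.

\begin{theorem}[{\cite[Theorem 2.1]{BZ}, extending \cite{ABS23}}]\label{thm:giant}
Let $G_n$ be admissible and $p\ne p_c$. The largest component of bond percolation on $G_n$ with parameter $p$ has $(\zeta(p)+o_{\Pp}(1))n$ vertices, and $\zeta$ is continuous at $p$.
\end{theorem}

\section{The range of the outbreak size}\label{sec:range}

In the first two subsections we fix a sign $s\in\{+,-\}$. A path is \emph{forward} if it follows open arrows when $s=+$, and if it runs against them when $s=-$. Thus $C^s(v)$ is the set reached from $v$ by forward paths. For $v\in V(G^D)$, let $S_r(v)$ be the set reached from $v$ by forward paths in $G^D$ that stay within $d_D$-distance $r$ of $v$, together with the open arrows inside this set. Extra arrows are not used in $S_r(v)$. Note that $S_r(v)$ determines $S_{r'}(v)$ for $r'\le r$.

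\subsection{A local certificate for a robust cluster}

We first find a local event, of probability close to $\zeta_*^s$, on which a cluster meets any prescribed nearby set. It will be important that the error $\delta$ can be chosen after $D$.

\begin{lemma}\label{lem:cert}
Fix $\lambda$ and $\eps>0$. For every sufficiently large $D$, every $L$ and every $\delta>0$, there are a radius $r$ and events $\cR_v$ for $v\in V(G_n^D)$, with $\cR_v$ determined by $G_n$ and $S_r(v)$, such that for all large $n$
\begin{align}
\sum_v\Pp(\cR_v)&\ge(\zeta_*^s(\lambda)-\eps-\delta)\,n,\label{eq:cert1}\\
\sum_{v:\ d_D(v,A)\le L}\Pp\big(\cR_v,\ S_r(v)\cap A=\emptyset\big)&\le\delta n\qquad\text{for every }A\subseteq V(G_n^D).\label{eq:cert2}
\end{align}
\end{lemma}

\begin{proof}
Put $\eta=\delta/6$. In the limit graph, let $C$ be the forward cluster of $o$ in $G^D$, which is empty if $\deg o>D$.

\emph{Step 1: a stable event.} Let
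\[
g(h)=\inf_{\mu(B)\ge1-h}\Pp(|C\cap B|=\infty),\qquad z=\lim_{h\downarrow0}g(h).
\]
The event $|C\cap B|=\infty$ occurs whenever the cluster of $o$ inside $B\cap\{\deg\le D\}$ is infinite. Hence $z\ge\zeta_*^s(\lambda)-\eps$ for all large $D$.

Choose $h$ with $g(2h)\ge z-\eta$. Then choose $B$ with $\mu(B)\ge1-h$ such that $\cR=\{|C\cap B|=\infty\}$ has probability at most $z+\eta$. We also have $\Pp(\cR)\ge z-\eta$. If $\mu(B')\ge1-h$, then $\{|C\cap B\cap B'|=\infty\}$ is a subevent of $\cR$ of probability at least $z-\eta$. Therefore
\begin{equation}\label{eq:stable}
\Pp\big(\cR,\ |C\cap B'|<\infty\big)\le2\eta\qquad\text{whenever }\mu(B')\ge1-h.
\end{equation}

\emph{Step 2: marked sets.} Let $(G,o,A)$ be a unimodular marked graph in which $(G,o)$ has law $\mu$ and $A\subseteq V(G^D)$. Sample the arrows independently of the marks. We claim that
\begin{equation}\label{eq:marked}
\Pp\big(\cR,\ d_D(o,A)<\infty,\ C\cap A=\emptyset\big)\le4\eta .
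\end{equation}
Let $H=\{v:L'<d_D(v,A)<\infty\}$, let $\pi(G,o)=\Pp(o\in H\mid G,o)$, and let $B'=\{\pi\le\eta\}$. As $L'\to\infty$ we have $\Pp(o\in H)\to0$. So we may fix $L'$ with $\mu(B')\ge1-h$.

If $C\cap B'$ is infinite, let $Q_t$ consist of its $t$ vertices closest to $o$, with ties broken at random. Otherwise let $Q_t=\emptyset$. The function $F(G,o,v)=\Pp(v\in Q_t\mid G,o)$ does not involve the marks, and it vanishes unless $v\in B'$. Mass transport gives
\[
\E|Q_t\cap H|=\E\sum_vF(G,v,o)\one\{o\in H\}=\E\sum_vF(G,v,o)\pi(G,o)\le\eta\,\E|Q_t|\le\eta t .
\]
Hence $\Pp(|Q_t\cap H|>t/2)\le2\eta$. Letting $t\to\infty$, we get $\Pp(|C\cap B'|=\infty,\ |C\setminus H|<\infty)\le2\eta$. By \eqref{eq:stable}, the set $C\setminus H$ is infinite on $\cR$, outside an event of probability $4\eta$. If $d_D(o,A)<\infty$, all vertices of $C\setminus H$ are within distance $L'$ of $A$.

Now explore $C$ breadth first, testing every forward arrow at every vertex found. Whatever is known about the other arrows, a given arrow is open with conditional probability at least $\E[q_v^D(1-q_v)^D]>0$. Suppose that $C$ has infinitely many vertices at distance $j\ge1$ from $A$. By the conditional Borel--Cantelli lemma and the degree bound, it almost surely has infinitely many at distance $j-1$. Descending to $j=0$ proves \eqref{eq:marked}.

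\emph{Step 3: finite graphs.} We have $C=\bigcup_rS_r(o)$. So there are $r_0$ and an event $\cR'\subseteq\{\deg o\le D\}$, determined by a bounded neighborhood of the root in $G$ and by $S_{r_0}(o)$, with $\Pp(\cR\triangle\cR')\le\eta$. Let $\cR_v$ be the corresponding event at $v$ in $G_n$. Local convergence gives \eqref{eq:cert1}.

Suppose that no $r\ge r_0$ satisfies \eqref{eq:cert2} for all large $n$. Then there are $n_j\to\infty$ and sets $A_j$ violating it with $r=j$, and hence with every $r\le j$. Along a subsequence, the marked graphs $(G_{n_j},A_j)$ converge locally to a unimodular $(G,o,A)$. For every $r$ we then have
\[
\Pp\big(\cR',\ d_D(o,A)\le L,\ S_r(o)\cap A=\emptyset\big)\ge6\eta .
\]
As $r\to\infty$, this contradicts \eqref{eq:marked}, which bounds the limit by $5\eta$.
\end{proof}

\subsection{No clusters of intermediate size}

For $U\subseteq V(G_n^D)$, let $Y(U)$ be the set of vertices that have a forward path to $U$ in the $(\lambda,D,\sigma)$-digraph. Extra arrows are allowed in these paths.

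\begin{proposition}\label{prop:gap}
Fix $\lambda$ and $a,\eps>0$. For every sufficiently large $D$ and every $\sigma\in(0,1)$, there is $c>0$ such that for all large $n$ and all $U\subseteq V(G_n^D)$,
\[
\Pp\big(an\le|Y(U)|<(\zeta_*^s(\lambda)-6\eps)n\big)\le e^{-cn}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dist}, there is $L$ such that all but $\eps n/2$ vertices lie within distance $L$ of any given set of size at least $an$. For large $D$, all but $\eps n/2$ vertices have no vertex of degree above $D$ within distance $L$. Therefore
\begin{equation}\label{eq:far}
\#\{v:d_D(v,A)>L\}\le\eps n\qquad\text{for all }A\subseteq V(G_n^D)\text{ with }|A|\ge an.
\end{equation}
Write $p=p(\lambda)$. Choose $k$ with $(1-\sigma)^k\le\eps/2$, and apply Lemma~\ref{lem:cert} with $\delta=\eps(1-p)^k/2$.

Put $Y=Y(U)$. If $v\notin Y$, then $S_r(v)$ is disjoint from $Y$, and we call the edges between these two sets the \emph{contacts} of $v$. Define
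\begin{align*}
W_1&=\#\{v:\cR_v\text{ occurs}\},\\
W_2&=\#\{v\notin Y:\cR_v\text{ occurs},\ d_D(v,Y)\le L,\ v\text{ has fewer than $k$ contacts}\},\\
W_3&=\#\{v\notin Y:v\text{ has at least $k$ contacts}\}.
\end{align*}
If $|Y|\ge an$, then \eqref{eq:far} gives $|Y|\ge W_1-W_2-W_3-\eps n$. We bound the three counts in turn.

\emph{Certified vertices.} Changing one out-set changes $W_1$ by at most $(D+1)^r$. By \eqref{eq:cert1} and McDiarmid's inequality \cite{McD}, we have $W_1\ge(\zeta_*^s(\lambda)-3\eps)n$ except with exponentially small probability.

\emph{Few contacts.} Condition on $Y=A$. Let $v\notin A$, and let $S$ be a possible value of $S_r(v)$ that is disjoint from $A$ and is joined to $A$ by fewer than $k$ edges. We claim that
\begin{equation}\label{eq:ratio}
\Pp(S_r(v)=S\mid Y=A)\le(1-p)^{-k}\,\Pp(S_r(v)=S).
\end{equation}
By Jensen's inequality, any $k$ given arrows are all closed with probability at least $(1-p)^k$. We consider the two signs separately.

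If $s=+$, the event $Y=A$ is the intersection of an event about arrows inside $A$ and the event that no open or extra arrow enters $A$. So the out-sets of the vertices outside $A$ remain independent, each conditioned to avoid $A$. The event $S_r(v)=S$ involves only the out-sets of the vertices of $S$. For these, the conditioning asks that fewer than $k$ arrows be closed. This gives \eqref{eq:ratio}.

If $s=-$, the event $Y=A$ involves only arrows with tail in $A$, and it implies that no open arrow leaves $A$. The out-sets of the vertices outside $A$ are unaffected. The event $S_r(v)=S$ is the intersection of an event about these out-sets and the independent event that certain arrows from $A$ to $S$ are closed. There are fewer than $k$ such arrows, and again \eqref{eq:ratio} follows.

Summing \eqref{eq:ratio} and using \eqref{eq:cert2}, we obtain $\E[W_2\mid Y=A]\le\eps n/2$. In both cases, given $Y=A$, the count $W_2$ is a function of independent out-sets, each of which has influence at most $(D+1)^r$. Hence $W_2\le\eps n$ except with exponentially small probability, uniformly in $A$.

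\emph{Many contacts.} Condition on the open arrows at rate $\lambda$. This fixes all the sets $S_r(v)$. Reveal $Y$ starting from $U$: whenever a vertex $y$ is added, test all extra arrows that would give a forward step into $y$.

Let $V'$ be a set of vertices at pairwise $d_D$-distances greater than $2r$, and put $S=\bigcup_{v\in V'}S_r(v)$. Suppose that every $v\in V'$ is counted by $W_3$. Then at least $k|V'|$ tests concern forward steps from $S$. All of them fail, since a success would put some $v\in V'$ into $Y$. Each test uses a fresh variable, so this has probability at most $(1-\sigma)^{k|V'|}\le(\eps/2)^{|V'|}$.

Partition $V(G_n^D)$ into $\chi\le(D+1)^{2r}$ classes with pairwise distances greater than $2r$. Let $W$ be the contribution of a class of size $m$ to $W_3$. Expanding $e^W$ as a product over the class gives $\E e^W\le(1+(e-1)\eps/2)^m$. By H\"older's inequality,
\[
\E e^{W_3/\chi}\le\exp\Big(\frac{(e-1)\eps n}{2\chi}\Big),\qquad\text{so}\qquad\Pp(W_3\ge\eps n)\le e^{-\eps n/(8\chi)}.
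\]
The three bounds together prove the proposition.
\end{proof}

\subsection{From many seeds to one}

\begin{proof}[Proof of Theorem~\ref{thm:range}(b)]
Fix $0<\lambda_1<\lambda_2<\lambda$. We may assume that $\theta=\zeta_*^+(\lambda_1)>0$. Put $a=\theta/4$ and take $\eps\le\theta/12$. Apply Proposition~\ref{prop:gap} with $s=+$ and rate $\lambda_1$. Choose $D$ so large that also $|V(G_n^D)|\ge n/2$, and take $\sigma$ from Lemma~\ref{lem:sprinkle} for the pair $\lambda_1<\lambda_2$.

Let $U_\gamma$ contain each vertex of $G_n^D$ independently with probability $1-e^{-\gamma}$, and put
\[
u(\gamma)=\Pp\big(|Y(U_\gamma)|<(\theta-6\eps)n\big).
\]
Since $|U_1|\ge an$ except with exponentially small probability, we have $u(1)\le2e^{-cn}$ after decreasing $c$.

The set $U_\gamma$ is the union of two independent copies of $U_{\gamma/2}$, and $Y(U_\gamma)$ is the union of their clusters. Given the digraph, these two clusters are independent and identically distributed. Jensen's inequality and $2a\le\theta-6\eps$ give
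\[
\Pp\big(|Y(U_{\gamma/2})|<an\big)^2\le\Pp\big(|Y(U_\gamma)|<2an\big)\le u(\gamma).
\]
By Proposition~\ref{prop:gap}, it follows that $u(\gamma/2)\le\sqrt{u(\gamma)}+e^{-cn}$. Induction now yields
\[
u(2^{-j})\le4\exp(-cn2^{-j})\qquad\text{for all }j\ge0.
\]

Choose $m$ with $4e^{-cm}\le\eps$, and a dyadic $\gamma\in[m/n,2m/n)$. A uniformly random vertex $o$ then lies in $Y(U_\gamma)$ with probability at least $\theta-7\eps$. This means that its out-cluster meets $U_\gamma$. A fixed set of fewer than $a'n$ vertices, where $a'=\eps/(2m)$, meets $U_\gamma$ with probability at most $\eps$. Hence the out-cluster of $o$ has at least $a'n$ vertices with probability at least $\theta-8\eps$. By Lemma~\ref{lem:sprinkle}, the same is true for the open arrows of $G_n^D$ at rate $\lambda_2$.

Apply Proposition~\ref{prop:gap} once more, with $s=-$, rate $\lambda_2$, threshold $a'$ and $U=\{o\}$. Use a degree bound $D'\ge D$, and take $\sigma'$ from Lemma~\ref{lem:sprinkle} for the pair $\lambda_2<\lambda$. Now $Y(\{o\})$ is the out-cluster of $o$ in the $(\lambda_2,D',\sigma')$-digraph. It contains the out-cluster just considered, and it is dominated by the outbreak at rate $\lambda$. Therefore
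\[
\liminf_n\Pp\big(X(G_n)\ge\zeta_*^-(\lambda_2)-6\eps\big)\ge\zeta^+_*(\lambda_1)-8\eps .
\]
Letting $\eps\downarrow0$ and $\lambda_1\uparrow\lambda$ completes the proof.
\end{proof}

\subsection{The upper bound and the two extremes}

\begin{proof}[Proof of Theorem~\ref{thm:range}(a)]
Put $\zeta^\pm_m=\Pp(|C^\pm(o)|\ge m)$ in the limit graph. These events are local, and two independent uniform vertices of $G_n$ are far apart with high probability. By Chebyshev's inequality, the fraction of vertices with $|C^\pm(v)|\ge m$ converges in probability to $\zeta_m^\pm$. Moreover, for a uniform seed $o$, the expected number of $v\in C^+(o)$ with $|C^-(v)|<m$ is at most $m$. Hence
\begin{equation}\label{eq:upper}
\limsup_n\Pp(X(G_n)\ge\eps)\le\zeta_m^+,\qquad\Pp(X(G_n)\ge\zeta_m^-+\eps)\to0 .
\end{equation}
Now let $m\to\infty$. Only local convergence was used.
\end{proof}

\begin{lemma}\label{lem:delete}
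For every $\lambda$, there is an admissible sequence with limit $\mu$ for which Theorem~\ref{thm:range}(a) holds with $\zeta_*^\pm(\lambda)$ in place of $\zeta^\pm(\lambda)$.
\end{lemma}

\begin{proof}
Fix $j\ge1$. By \eqref{eq:robust}, intersecting one set for each sign, we find $B$ and $m\ge2$ such that
\[
\mu(B)\ge1-1/j,\qquad\Pp(|C_B^\pm(o)|\ge m)\le\zeta_*^\pm(\lambda)+1/j .
\]
Approximate $B$ in measure by a class determined by a neighborhood of bounded radius. By unimodularity, a close enough approximation satisfies the same inequalities with $2/j$ in place of $1/j$.

Delete from $G_n$ all edges that meet a vertex outside this class. For fixed $j$, the resulting sequence converges locally. It therefore satisfies \eqref{eq:upper} with $\zeta_m^\pm$ replaced by $\zeta_*^\pm(\lambda)+2/j$. Now let $j=j(n)\to\infty$ slowly. The endpoints of the deleted edges then form a set of size $o(n)$, and Lemma~\ref{lem:dist} applies.
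\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(c)]
The second assertion follows from Lemma~\ref{lem:delete} and part (b).

For the first, fix a vertex $w$ of $G_n$. Join it to each other vertex independently with probability $\delta_n$, where $\delta_n\to0$ slowly. By Lemma~\ref{lem:dist}, the new sequence is admissible with limit $\mu$.

Let $o,o'$ be independent uniform vertices and put $m=\lceil\delta_n^{-2}\rceil$. In the original graph, explore $C^+(o)$ and $C^-(o')$ up to $m$ vertices each. If $\delta_n\to0$ slowly enough, the two explorations avoid $w$ with high probability, and both reach $m$ vertices with probability $\zeta^+(\lambda)\zeta^-(\lambda)+o(1)$.

Each vertex found by the first exploration has an open arrow to $w$ with conditional probability at least $\delta_np(\lambda)$. Given $q_w$, the vertices found by the second receive open arrows from $w$ independently, with probability at least $\delta_nq_w$. Since $m\delta_n\to\infty$, we get
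\[
\E X=\Pp(o'\in C^+(o))\ge\zeta^+(\lambda)\zeta^-(\lambda)-o(1)
\]
in the new graph. Together with part (a), this forces the stated convergence.

The final assertion of the theorem follows from (a)--(c), because a monotone function has only countably many discontinuities.
\end{proof}

\section{Robustness of Algorithm~\ref{alg} on tree-like graphs}\label{sec:tree}

Write $p=p(\lambda)$. In a rooted tree, let $x_v$ be the probability that there is an infinite open path from $v$ through its descendants. Let $y_v$ be the corresponding probability for bond percolation with parameter $p$. With products taken over the children $u$ of $v$,
\[
x_v=\E\Big[1-\prod_u(1-q_vx_u)\Big],\qquad y_v=1-\prod_u(1-py_u).
\]
The next lemma is the tree case of Kuulasmaa's comparison \cite{Kuu}.

\begin{lemma}\label{lem:compare}
For every vertex $v$ of a locally finite rooted tree, $p\,y_v\le x_v\le y_v$.
\end{lemma}

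\begin{proof}
For $z_u\in[0,1]$, the function $f(q)=1-\prod_u(1-qz_u)$ is concave on $[0,1]$ and vanishes at $0$. Hence
\begin{equation}\label{eq:concave}
f(q)\ge qf(1)\quad\text{for }q\in[0,1],\qquad\text{and}\qquad\E f(q_v)\le f(p).
\end{equation}
If $x_u\ge py_u$ for all children, the first inequality with $z_u=py_u$ gives $x_v\ge py_v$. If $x_u\le y_u$ for all children, the second with $z_u=y_u$ gives $x_v\le y_v$. Apply this inductively to paths reaching depth $R$, and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
On a tree, $C^-(o)$ involves at most one arrow out of each vertex. So it has the law of the bond percolation cluster, and $\zeta^-(\lambda)=\zeta(p)$. Lemma~\ref{lem:compare} gives the stated bounds on $\zeta^+(\lambda)$. If $p<p_c$, both predictions vanish and Theorem~\ref{thm:range}(a) applies. Assume from now on that $p>p_c$. By Theorem~\ref{thm:range}, it suffices to show that $\zeta_*^\pm(\lambda-)=\zeta^\pm(\lambda)$.

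Take $\lambda_j\uparrow\lambda$ and put $p_j=p(\lambda_j)$. For each $j$ and each sign, choose a class of measure at least $1-2^{-j}$ in which the cluster at rate $\lambda_j$ is infinite with probability at most $\zeta_*^\pm(\lambda_j)+2^{-j}$. Intersect these classes over both signs and all later indices. This gives increasing classes $B_j$ with $\mu(B_j)\to1$. We must prove that
\begin{equation}\label{eq:goal}
\Pp_{\lambda_j}\big(|C_{B_j}^\pm(o)|=\infty\big)\longrightarrow\zeta^\pm(\lambda).
\end{equation}
Let $x_v^j$ and $y_v^j$ be the analogues of $x_v$ and $y_v$ inside $B_j$ at rate $\lambda_j$. They increase to limits $x_v^\infty\le x_v$ and $y_v^\infty\le y_v$. Almost surely, every vertex lies in $B_j$ for all large $j$.

\emph{In-clusters.} Fix $p'\in(p_c,p)$. Apply Lemma~\ref{lem:delete} to the model with constant period and transmission probability $p'$. Its out-clusters are distributed as bond percolation clusters. By Theorem~\ref{thm:giant}, the sequence given by the lemma still has a giant component of relative size $\zeta(p')$. Hence the robust prediction \eqref{eq:robust} for this model equals $\zeta(p')$. Since $p_j\ge p'$ eventually, we get $\E y_o^\infty\ge\zeta(p')$. Continuity of $\zeta$ at $p$ now gives $\E y_o^\infty=\zeta(p)$. This is \eqref{eq:goal} for the minus sign.

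\emph{Out-clusters.} We have just shown that $y_o^\infty=y_o$ almost surely. Both $y^\infty$ and $y$ satisfy the bond recursion, whose right side is strictly increasing in each $y_u$. So equality passes from each vertex to its children, and $y^\infty=y$ everywhere. Lemma~\ref{lem:compare}, applied inside $B_j$ and in the whole tree, gives
\[
x_v^\infty\ge p\,y_v\ge p\,x_v\qquad\text{for all }v.
\]

Fix the tree. Let $\cE$ be the event that, for some $j$, the cluster $C_{B_j}^+(o)$ is infinite at rate $\lambda_j$. Let $\cF_R$ be generated by the variables $\tau_v$ and $\omega_{vu}$ with $v$ at depth less than $R$. Let $Z_R$ be the set of vertices of $C^+(o)$ at depth $R$, at rate $\lambda$. Almost surely, for large $j$, the paths from $o$ to $Z_R$ lie in $B_j$ and are open at rate $\lambda_j$. Using \eqref{eq:concave}, we obtain
\[
\Pp(\cE\mid\cF_R)=1-\prod_{v\in Z_R}(1-x_v^\infty)\ge p\Big(1-\prod_{v\in Z_R}(1-x_v)\Big)=p\,\Pp\big(|C^+(o)|=\infty\mid\cF_R\big).
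\]
By L\'evy's zero--one law, $\cE$ holds almost surely on $\{|C^+(o)|=\infty\}$. This is \eqref{eq:goal} for the plus sign.

\emph{The algorithm.} Choose $K$ with $\zeta_K^\pm\le\zeta^\pm(\lambda)+\eps/3$ for both signs. Each output is an average of $T$ independent indicators, whose common mean converges to $\zeta_K^\pm$. Hoeffding's inequality gives the stated bound on $T$.
\end{proof}

\section{Failure of robustness on general expanders}\label{sec:no}

\subsection{Diodes}

In a graph with two distinguished terminals, write $a\leadsto b$ if there is an open path from $a$ to $b$.

\begin{lemma}\label{lem:diode}
Suppose that $\nu$ is not a point mass. For all $\lambda_0,\eps>0$, there is a finite connected graph with non-adjacent terminals $a,b$ such that
\[
\Pp(a\leadsto b)>1-\eps,\qquad\Pp(b\leadsto a)<\eps
\]
for all $\lambda$ in a neighborhood of $\lambda_0$. The graph remains connected when $a$ is removed.
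\end{lemma}

\begin{proof}
Work at $\lambda_0$ and put $m_j=\E q_v^j$. Consider the graph on six vertices formed by the three paths
\[
a\,u_1\,y\,b,\qquad a\,u_2\,y\,b,\qquad a\,u_3\,b .
\]
These are its only simple paths between $a$ and $b$. Each of them is open with the same probability in both directions. Any two of them are open with probability $m_2m_1^3$, in either direction. All three are open with probability $m_3m_1^4$ from $a$ to $b$, and with probability $m_2^2m_1^3$ from $b$ to $a$. By inclusion--exclusion, the crossing probabilities $f=\Pp(a\leadsto b)$ and $g=\Pp(b\leadsto a)$ satisfy
\[
f-g=m_1^3\,(m_1m_3-m_2^2)>0 .
\]
The last inequality is Cauchy--Schwarz. It is strict because $q_v$ is positive and not constant.

Form a chain consisting of one edge followed by $j$ copies of this graph in series. Join new terminals $a,b$ by $t=\lceil(fg)^{-j/2}\rceil$ such chains in parallel, with the single edges at $a$. Then
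\[
\Pp(a\not\leadsto b)=\E\big[(1-q_af^j)^t\big],\qquad\Pp(b\leadsto a)\le tg^j .
\]
As $j\to\infty$ we have $tf^j\to\infty$ and $tg^j\to0$, so both probabilities tend to zero. For fixed $j$ they are continuous in $\lambda$.
\end{proof}

We call this graph a \emph{diode} from its tail $a$ to its head $b$. An \emph{insulator} is a path, of length at least two, that is crossed with probability less than $\eps$ for all $\lambda$ near $\lambda_0$. Let $J$ be an open interval around $\lambda_0$ on which both properties hold.

\subsection{Two funnels and a channel}

We use the existence of cubic expanders on every large even number of vertices, with a uniform expansion constant \cite{HLW}. Taking balls of a fixed radius in such a graph gives an absolute constant $d$ and, for every large even $w$, a symmetric relation $F$ on $[w]$ of degree at most $d$ with
\begin{equation}\label{eq:layer}
|F(S)|\ge\min(4|S|,\,w/2)\qquad\text{for all }S\subseteq[w].
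\end{equation}
Put $\Lambda=\lceil4/\alpha\rceil$, $\Delta=3d+3$ and $M=2\Delta$. Fix $\eps\le M^{-\Lambda-1}$, small enough for \eqref{eq:fail} below, and fix a diode and an insulator for this $\eps$. Let $k$ be large, and put $w=2k$ and $\ell=\lfloor2^{(1-\alpha/2)k}\rfloor$.

\medskip\noindent{\bf The skeleton.}
Start with a directed \emph{central path} $x_0\to x_1\to\dots\to x_\ell$. Attach at $x_0$ a complete binary tree of depth $k$, directed towards $x_0$. Attach at $x_\ell$ another, directed away from $x_\ell$. The \emph{height} of a tree vertex is its distance from the leaves of its tree. All vertices of the central path have height $k$.

Replace each vertex $x$ by a \emph{layer} $\{x\}\times[w]$ of the same height. Replace each arc $x\to y$ by the arcs $(x,i)\to(y,i')$ with $i'\in F(\{i\})$. The resulting digraph is the skeleton.

\medskip\noindent{\bf Placing the skeleton in an expander.}
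Let $\Gamma$ be a cubic expander on $N=200\cdot2^kw$ vertices. Give a skeleton vertex $v$ the radius $r(v)=\lceil\hgt(v)/\Lambda\rceil$. A ball of radius $r$ in $\Gamma$ has at most $3\cdot2^r$ vertices. Since $2/\Lambda\le\alpha/2\le1/2$,
\[
\sum_v3\cdot4^{r(v)}\le12w\Big(2\sum_{j=0}^k2^{k-j}2^{j/2}+(\ell+1)2^{\alpha k/2}\Big)<N .
\]
Identify the skeleton vertices with vertices of $\Gamma$ one at a time, in order of decreasing height. At each step, avoid the balls of radius $2r(u)$ around the vertices $u$ already placed. The displayed bound shows that this is possible. The balls of radius $r(v)$ around the skeleton vertices are then pairwise disjoint.

\medskip\noindent{\bf The graphs.}
Let $G_n$ consist of the vertices of $\Gamma$, called \emph{terminals}, an insulator for each edge of $\Gamma$, and a diode for each arc of the skeleton. We call the insulators and diodes \emph{links}. Their interiors are disjoint, and each terminal meets at most $\Delta$ links. The diodes over the central path are \emph{central}.

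For $1\le i\le\ell$, obtain $G_{n,i}$ by detaching from its tail every diode that goes from the layer of $x_{i-1}$ to the layer of $x_i$. We have $n=\Theta(k2^k)$, so $\ell\ge n^{1-\alpha}$ for large $k$.

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Part (b) is clear from the construction. It implies the last assertion, since an algorithm reading $o(\ell)$ adjacency lists of $G_n$ sees a vertex affected by a uniformly random $i$ with probability $o(1)$.

\emph{Expansion.} The degrees are bounded. Assign the interior of each diode to its head, and the interior of each insulator to one of its ends. In each of our graphs this gives connected cells of bounded size, one for each terminal. Neighbors in $\Gamma$ have adjacent cells.

Let $|A|\le n/2$. Every cell split by $A$ contains a boundary edge of $A$, so we are done if half of $A$ lies in split cells. Otherwise $\Omega(|A|)$ cells are contained in $A$, and $\Omega(n)$ cells are not. Then $\Omega(|A|)$ edges of $\Gamma$ join the two kinds. Each such edge gives a boundary edge of $A$ or ends in a split cell. This proves (a).

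\emph{Outbreaks in $G_n$.} Fix a leaf of each binary tree, and consider the layers along the directed path between them. This path has at most $2^{k+1}$ arcs. Start from one vertex of the first layer, and follow only the diodes from each layer to the next.

Suppose that a set $S$ has been reached in some layer. Call $v\in S$ bad if one of its diodes to the next layer is not crossed. These events are independent of each other and of the past, and each has probability at most $d\eps$. So more than half of $S$ is bad with probability at most $(4d\eps)^{|S|/2}$. Otherwise, by \eqref{eq:layer}, at least $\min(2|S|,w/2)$ vertices of the next layer are reached. The probability that some step fails is at most
\begin{equation}\label{eq:fail}
\sum_{j\ge0}(4d\eps)^{2^{j}/2}+2^{k+1}(4d\eps)^{k/2}\le\tfrac12 ,
\end{equation}
provided that $\eps$ is below an absolute constant. If no step fails, at least half of the last layer is reached.

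Summing over the leaves of the second tree, we see that each of the $2^kw$ vertices in the leaf layers of the first tree infects at least $2^kw/4$ vertices on average. Since $n=O(2^kw)$, the mean $\E X(G_n)$ is bounded below. As $X(G_n)\le1$, this proves the first half of (c).

\emph{No outbreaks in $G_{n,i}$.} Give sign $s_v=-1$ to the skeleton vertices before the cut, and sign $s_v=+1$ to those after it. On the ball of radius $r(v)$ around a skeleton vertex $v$, define
\[
\psi(x)=s_v\max\big(\hgt(v)-\Lambda\,d_\Gamma(x,v),\ 0\big).
\]
Put $\psi=0$ at all other terminals. Then $\psi$ changes by at most $\Lambda$ along each insulator, and it decreases by exactly one from the tail to the head of each non-central diode. Since $\eps\le M^{-\Lambda-1}$, every non-central link is crossed from $x$ to $y$ with probability at most $M^{\psi(x)-\psi(y)-1}$.

A simple open path between terminals crosses a self-avoiding sequence of links. The crossing events along such a sequence are independent, since they involve the out-sets of distinct vertices. Write $x\Rightarrow y$ if there is an open path from $x$ to $y$ that crosses no central link. At most $\Delta^t$ sequences of $t$ links start at $x$. Hence
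\begin{equation}\label{eq:green}
\sum_y\Pp(x\Rightarrow y)\,M^{\psi(y)-\psi(x)}\le\sum_{t\ge0}(\Delta/M)^t=2 .
\end{equation}

Call a terminal \emph{low} if $|\psi|\le\sqrt k$. The other terminals lie in the balls around the skeleton vertices of height above $\sqrt k$. Their number is therefore at most
\[
6w\Big(2\sum_{j>\sqrt k}2^{k-j}2^{j/4}+(\ell+1)2^{\alpha k/4}\Big)=o(N).
\]
Let $\cE$ be the event that $x\Rightarrow y$ for some terminals $x,y$ with $\psi(y)-\psi(x)\ge k-\sqrt k$. By \eqref{eq:green},
\[
\Pp(\cE)\le2NM^{\sqrt k-k}\longrightarrow0 .
\]

Suppose that a simple open path between two low terminals crosses a central link. The detached diodes cannot be crossed. Every other central link has $\psi=-k$ at both ends or $\psi=k$ at both ends. There are three cases.
\begin{itemize}[itemsep=0pt,topsep=3pt]
\item If the last central link on the path has $\psi=-k$, then $\psi$ rises by at least $k-\sqrt k$ after it.
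\item If the first has $\psi=k$, then $\psi$ rises by at least $k-\sqrt k$ before it.
\item Otherwise $\psi$ rises by $2k$ between two consecutive central links.
\end{itemize}
In each case $\cE$ occurs. Applying \eqref{eq:green} to the remaining paths between low terminals, we conclude that
\[
\sum_{x,y\in\Gamma}\Pp\big(y\in C^+(x)\big)\le o(N^2)+N^2\,\Pp(\cE)+2NM^{2\sqrt k}=o(N^2),
\]
uniformly in $i$ and in $\lambda\in J$. An open path between two different links passes through a terminal of each, and the links have bounded size. Hence $\max_i\E X(G_{n,i})\to0$, which completes the proof.
\end{proof}

\end{document}
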